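\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Toroidal graphs are $(0,0,0,3)$-colorable and $(0,0,1,2)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $(c_1,\ldots,c_k)$-colorable if its vertices can be colored with $1,\ldots,k$ so that each vertex of color $i$ has at most $c_i$ neighbors of color $i$. Kola\v{c}kovsk\'a, Macekov\'a, Sot\'ak and \v{S}vecov\'a showed that toroidal graphs are $(0,0,0,4)$-colorable and asked whether they are $(0,0,0,3)$-colorable. We prove that they are, and that they are $(0,0,1,2)$-colorable as well. Both results are sharp. This decides, for every sequence of length at least four other than $(0,1,1,1)$ and $(1,1,1,1)$, whether all toroidal graphs have the corresponding coloring.
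\end{abstract}

\maketitle

\section{Introduction}

Colorings of graphs on surfaces have been studied for well over a century. Given nonnegative integers $c_1,\ldots,c_k$, a {\em $(c_1,\ldots,c_k)$-coloring} of a graph assigns one of the colors $1,\ldots,k$ to each vertex so that a vertex of color $i$ has at most $c_i$ neighbors of color $i$. The number $c_i$ is the {\em defect} of color $i$. In this notation, the Four Color Theorem \cite{AH89,RSST97} says that planar graphs are $(0,0,0,0)$-colorable.

On the torus, seven colors suffice for a proper coloring \cite{H90}, and $K_7$ needs all of them. More generally, $K_7$ is $(c_1,\ldots,c_k)$-colorable if and only if
\begin{equation}\label{K7}
(c_1+1)+(c_2+1)+\cdots+(c_k+1)\ge 7.
\end{equation}
So \eqref{K7} is necessary for all toroidal graphs to be $(c_1,\ldots,c_k)$-colorable, and one would like to know when it is sufficient.

Cowen, Cowen and Woodall \cite{CCW86} proved that planar graphs are $(2,2,2)$-colorable, and Archdeacon \cite{A87} proved that three colors with bounded defects suffice on each fixed surface. Cowen, Goddard and Jesurum \cite{CGJ97} showed that toroidal graphs are $(2,2,2)$-colorable and $(1,1,1,1,1)$-colorable; see \cite{DO18} for a list version of the latter result. They also asked whether toroidal graphs are $(1,1,1,1)$-colorable.

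Another line of work stays closer to the Four Color Theorem and keeps most color classes independent. Choi and Esperet \cite{CE19} proved that graphs of Euler genus $g>0$ are $(0,0,0,9g-4)$-colorable, which gives $(0,0,0,14)$ on the torus. Kola\v{c}kovsk\'a, Macekov\'a, Sot\'ak and \v{S}vecov\'a \cite{KMSS25} lowered this to $(0,0,0,4)$. They further showed that toroidal graphs are $(0,0,0,1,1)$-, $(0,0,0,0,2)$- and $(0,0,0,0,0,1)$-colorable, so that \eqref{K7} is sufficient when $k\ge5$. For four colors they left the following question open.

\begin{ques}[Kola\v{c}kovsk\'a, Macekov\'a, Sot\'ak and \v{S}vecov\'a, \cite{KMSS25}]\label{ques}
Is every toroidal graph $(0,0,0,3)$-colorable?
\end{ques}

We answer Question~\ref{ques}, and we also settle the case $(0,0,1,2)$, in which \eqref{K7} is again an equality. We adapt a notion from the work of Xu \cite{X08} and of Liu, Li and Yu \cite{LLY16} on relaxations of the Bordeaux Conjecture. One precolors a subgraph and asks for a {\em superextension}, in which no other vertex repeats the color of a precolored neighbor. Such colorings can be pasted along short cycles, and the graph can be reduced by identifying vertices.

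For defect $3$, the difficulty lies in finding the subgraph to precolor. A {\em frame} of a graph embedded in the torus is an induced subgraph of maximum degree at most $3$ that contains two noncontractible cycles which are not homologous modulo $2$.

\begin{thm}\label{frame}
Every triangulation of the torus has a frame.
\end{thm}

For defect $2$ we precolor a single cycle, and the difficulty lies in the extension. Let $Z\subseteq V(G)$. A {\em superextension for $Z$} is a coloring of $G$ with $1,2,3,4$ such that
\begin{enumerate}[(S1)]
\item all vertices of $Z$ have color $4$, and none of their neighbors outside $Z$ has color $4$;
\item in $G-Z$, colors $1$ and $2$ span no edges, the edges spanned by color $3$ form a matching of size at most two, and color $4$ induces a graph of maximum degree at most $2$.
\end{enumerate}
If such a coloring exists, then $Z$ is {\em superextendable}.

\begin{thm}\label{pair}
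Every set of two vertices of a planar graph is superextendable.
\end{thm}

These two theorems give our main result.

\begin{thm}\label{main}
Every toroidal graph is $(0,0,0,3)$-colorable and $(0,0,1,2)$-colorable.
\end{thm}

To derive the first assertion, add vertices and edges to turn the given graph into a triangulation of the torus. Let $W$ be the union of the vertex sets of the two cycles in a frame. Identifying $W$ to one vertex produces a planar graph (Lemma~\ref{collapse}). Take a proper $4$-coloring of it in which the new vertex has color $4$, and give color $4$ to all of $W$. This is a $(0,0,0,3)$-coloring.

For the second assertion we may assume that the embedded graph has a noncontractible cycle, as otherwise it is planar. A shortest such cycle $C$ is induced. Cut the torus along $C$, cap both holes with discs, and contract the two copies of $C$ to vertices $z_1$ and $z_2$. The resulting graph is planar. Take a superextension for $\{z_1,z_2\}$ and give color $4$ to all of $C$. By (S1) and (S2), this is a $(0,0,1,2)$-coloring. It shows in addition that every toroidal graph becomes $(0,0,0,2)$-colorable after the deletion of at most two edges.

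\begin{cor}\label{all}
Let $k\ge4$ and $0\le c_1\le\cdots\le c_k$, where $(c_1,\ldots,c_k)$ is neither $(0,1,1,1)$ nor $(1,1,1,1)$. Then every toroidal graph is $(c_1,\ldots,c_k)$-colorable if and only if $K_7$ is.
\end{cor}

Indeed, the case $k\ge5$ is the result of \cite{KMSS25} quoted above. If $k=4$ and \eqref{K7} holds, then either $c_4\ge3$, or $c_4=2$ and $c_3\ge1$, so Theorem~\ref{main} applies. We do not decide the two excluded sequences; in particular, the question from \cite{CGJ97} is not answered here.

Section~\ref{prelim} contains notation and four elementary lemmas. Theorem~\ref{frame} is proved in Section~\ref{frames}. In Section~\ref{reduce} we show that a minimum counterexample to Theorem~\ref{pair} has the shape of a thin annulus, and in Section~\ref{coloring} we color this annulus.

Besides superextension, we borrow several ideas. Contracting a subgraph that cuts the surface open and then applying the Four Color Theorem is the method of \cite{CE19}; see also \cite{KMSS25}. Passing from a noncontractible cycle to two vertices of a planar graph goes back to \cite{CGJ97}, and monochromatic induced paths are contracted in \cite{CCW86,P90}. What we add is the control of degrees in Theorem~\ref{frame}, and a way to force the same color on two distant vertices while two color classes stay independent.

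\section{Preliminaries}\label{prelim}

All graphs, including triangulations, are finite and simple. Loops and parallel edges created by an identification are discarded. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A path or cycle is often identified with its vertex set. Colorings need not be proper, and an edge is {\em monochromatic} if its ends have the same color. In a triangulation with at least four vertices, the neighbors of $v$ in their cyclic order form a cycle, the {\em link} of $v$. A cycle in a plane graph is {\em separating} if both of its open sides contain a vertex.

We use some standard facts on the torus; see \cite{MT01} for background. The {\em class} $[C]$ of a cycle $C$ is its homology class modulo $2$, an element of $\mathbb Z_2^2$. Classes are additive under the sum (symmetric difference) of edge sets. A cycle is contractible if and only if its class is zero. Two cycles have odd intersection number if and only if their classes are distinct and nonzero. By additivity, if a noncontractible cycle has a chord, then one of the two cycles formed by the chord is noncontractible. Hence the vertex set of a noncontractible cycle contains an induced noncontractible cycle.

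\begin{lem}\label{triangle}
Let $T$ be a triangle in a planar graph $J$. Every coloring of $T$ with colors from $\{1,2,3,4\}$ extends to a $4$-coloring of $J$ in which all monochromatic edges belong to $T$.
\end{lem}

\begin{proof}
Contract the monochromatic edges of $T$ and color the resulting planar graph properly with four colors. The image of $T$ is a clique, so we may permute the colors to agree with the given ones.
\end{proof}

The second part of the next lemma is a Kempe chain argument of the kind used by Birkhoff \cite{B13}.

\begin{lem}\label{square}
Let $J$ be a plane graph whose outer face is bounded by an induced $4$-cycle $abcd$. Then the following hold.
\begin{enumerate}
\item A $4$-coloring of $abcd$ with exactly one monochromatic edge extends to a $4$-coloring of $J$ with no other monochromatic edge.
\item At least two of the colorings $(1,2,1,2)$, $(1,2,1,3)$, $(1,2,3,2)$ of $(a,b,c,d)$ extend to proper $4$-colorings of $J$.
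\end{enumerate}
\end{lem}

\begin{proof}
(1) Contract the monochromatic edge and apply Lemma~\ref{triangle}.

(2) Identify $a$ with $c$ through the outer face. By the Four Color Theorem, the first or the second coloring extends. Identifying $b$ with $d$ shows that the first or the third extends. So we may assume that the first extends. If in this extension no path colored with $1$ and $3$ joins $a$ to $c$, then a Kempe change at $c$ yields the third coloring. Otherwise no path colored with $2$ and $4$ joins $b$ to $d$. A Kempe change at $d$, followed by exchanging the colors $3$ and $4$ everywhere, yields the second coloring.
\end{proof}

\begin{lem}\label{three}
Let $u_1,u_2,u_3$ be vertices, not necessarily distinct, of a connected graph $J$. Let $U$ be a minimal vertex set that contains them and induces a connected graph. Then every $v\in U$ satisfies $|N(v)\cap U|+|\{i:u_i=v\}|\le3$.
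\end{lem}

\begin{proof}
For each $i$, take a shortest path from $v$ to $u_i$ in $J[U]$. By minimality, these paths cover $U$. Each of them contains at most one neighbor of $v$, and contains none if $u_i=v$.
\end{proof}

\begin{lem}\label{collapse}
Let $G$ be embedded in the torus, and let $K$ be the union of two cycles of $G$ with distinct nonzero classes. Then the graph obtained by identifying $V(K)$ to one vertex is planar.
\end{lem}

\begin{proof}
The two cycles have odd intersection number. So $K$ is connected, and a regular neighborhood of $K$ has genus one. Every component of its complement is then a disc, since a component with positive genus or with two boundary curves would give the torus a second handle. Thus all faces of $K$ are discs. Collapsing $K$ to a point turns the torus into spheres that share this point and are otherwise disjoint. A graph drawn on this space, with a vertex at the common point, is planar.
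\end{proof}

\section{Special subgraphs of triangulations}\label{frames}

In this section $G$ is a triangulation of the torus that has no frame and, subject to this, has as few vertices as possible. Every contractible triangle of $G$ bounds a face. Otherwise, deleting the vertices in the disc that it bounds would leave a smaller triangulation, and a frame of that triangulation would be a frame of $G$.

\begin{lem}\label{link}
Any two noncontractible triangles with a common vertex have the same class.
\end{lem}

\begin{proof}
Suppose that this fails at a vertex $x$, and let $\Lambda$ be the link of $x$. The noncontractible triangles at $x$ are exactly the triangles $xuv$ in which $uv$ is a chord of $\Lambda$. Call $[xuv]$ the class of the chord $uv$. By additivity, the class of a cycle in $G[N(x)]$ is the sum of the classes of the chords of $\Lambda$ that it uses. The chords have two properties.
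\begin{enumerate}[(a)]
\item Two chords with a common end have the same class.
\item Two chords without a common end have different classes if and only if their ends alternate on $\Lambda$.
\end{enumerate}
If (a) failed, the four vertices of the two triangles would induce a frame. In (b), the two triangles meet only in $x$, and they cross there exactly when the ends alternate.

Let $\alpha$ be the class of some chord, and let $f$ be a chord of another class. By (a) and (b), each chord of class $\alpha$ has one end in each of the two paths of $\Lambda-V(f)$. Let $A$ and $A'$ be the minimal subpaths of these two paths that contain all those ends. We call them the {\em intervals} of $\alpha$.

We claim that no chord $h$ of class different from $\alpha$ has an end in $A\cup A'$. Suppose that $h$ has an end $u\in A$. By (a), $u$ lies strictly between the ends $a_1,a_2$ of $A$. Take chords $a_1a_1'$ and $a_2a_2'$ of class $\alpha$. By (b), the cyclic order on $\Lambda$ is $a_1,u,a_2,a_2',a_1'$, where possibly $a_2'=a_1'$. By (a) and (b), the ends of $h$ alternate with the ends of both chords. So the other end of $h$ lies both strictly between $a_1'$ and $a_1$ and strictly between $a_2$ and $a_2'$. These two arcs are disjoint, and the claim follows. In particular, the intervals of all classes are pairwise disjoint.

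Now fix two classes $\alpha\ne\beta$ of chords, with intervals $A,A'$ and $B,B'$. By (b), we may assume that they occur on $\Lambda$ in the order $A,B,A',B'$. Consecutive ones are joined by four subpaths of $\Lambda$, which we call {\em connectors}. If $d(x)=4$, then $G[N(x)]$ is a $K_4$ containing triangles of classes $\alpha$ and $\beta$, so it is a frame. Hence $d(x)\ge5$. We destroy exactly one connector by deleting vertices from $G[N(x)]$, as follows.
\begin{itemize}
\item If there are chords of the third nonzero class, delete the inner vertices of a connector that contains an interval of this class. This removes all chords of that class.
\item If there are no such chords and some connector has inner vertices, delete the inner vertices of that connector.
\item In the remaining case, one of $A,B,A',B'$ has at least two vertices. Delete one of its ends. Its other end still has a chord to the opposite interval.
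\end{itemize}
What remains consists of a connected graph $J_\alpha$ with vertices in $A\cup A'$, a connected graph $J_\beta$ with vertices in $B\cup B'$, and three connectors between them. It has no other edges. By symmetry, let the connectors be $P_1$ from $A$ to $B$, $P_2$ from $B$ to $A'$, and $P_3$ from $A'$ to $B'$.

Apply Lemma~\ref{three} in $J_\alpha$ and in $J_\beta$ to the ends of $P_1,P_2,P_3$, and let $U_\alpha,U_\beta$ be the resulting sets. The graph induced by $U_\alpha\cup U_\beta\cup P_1\cup P_2\cup P_3$ has maximum degree at most $3$. It contains a cycle made of $P_1$, a path in $J_\beta$ from $B$ to $B$, $P_2$, and a path in $J_\alpha$ from $A'$ to $A$. This cycle uses an odd number of chords of class $\alpha$ and an even number of class $\beta$, so its class is $\alpha$. In the same way, $P_2$ and $P_3$ lie on a cycle of class $\beta$. We have found a frame, a contradiction.
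\end{proof}

Fix a shortest noncontractible cycle $C$. It is induced, and every edge with exactly one end on $C$ is a {\em left edge} or a {\em right edge}, according to the side on which it meets $C$. Cutting along $C$ gives a triangulated cylinder $\Sigma$, bounded by a copy $C_\ell$ of $C$ that carries the left edges and a copy $C_r$ that carries the right edges. Every cycle of $G$ that remains a cycle in $\Sigma$ has class $0$ or $[C]$. A cycle made of a path in $G-C$, a left edge, a right edge and a subpath of $C$ is called {\em transversal}; either path may be a single vertex. Such a cycle crosses $C$ once, so its class is neither $0$ nor $[C]$.

For $q\notin C$, let $\ell(q)$ and $r(q)$ be the sets of vertices of $C$ joined to $q$ by left and by right edges, respectively. Put
$$L=\{q:\ell(q)\ne\emptyset\},\qquad R=\{q:r(q)\ne\emptyset\},\qquad M=V(G)\setminus(C\cup L\cup R).$$

Suppose that $|\ell(q)|\ge2$. The set $\ell(q)$ divides $C$ into segments, each of which forms a cycle with $q$. The sum of these cycles is $C$, so one of them has class $[C]$. Its segment has at least $|C|-2$ edges, by the choice of $C$. The other edges of $C$ form a path of length one or two that contains $\ell(q)$, has both ends in $\ell(q)$, and forms a contractible cycle with $q$. We call this path the {\em left shadow} of $q$. If $|\ell(q)|=1$, the left shadow is $\ell(q)$ itself. Right shadows are defined likewise.

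\begin{lem}\label{ear}
The sets $L$ and $R$ have the following properties.
\begin{enumerate}
\item $L\cap R=\emptyset$.
\item If $q\in L$ and $q'\in R$ are joined by a path whose inner vertices lie in $M$, then $\ell(q)\cap r(q')\ne\emptyset$.
\item No edge joins $L$ to $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q\in L\cap R$. For $u\in\ell(q)$ and $u'\in r(q)$, each of the two paths between $u$ and $u'$ on $C$ forms a transversal cycle with $q$, and so has at least $|C|-2$ edges. Thus either $|C|=3$, or $|C|=4$ and every such $u$ is opposite to every such $u'$. In both cases $q$ has at most three neighbors on $C$, and $C\cup\{q\}$ induces a frame.

(2) Suppose that $\ell(q)\cap r(q')=\emptyset$, and let $P$ be a shortest path as in the statement. By (1), each vertex of $C$ has at most one neighbor on $P$. So a vertex of $G[C\cup P]$ has degree more than $3$ only if it is $q$ and $|\ell(q)|=3$, or it is $q'$ and $|r(q')|=3$. From each of $\ell(q),r(q')$ that has three vertices, delete the middle vertex of the corresponding shadow. The remaining induced subgraph $F$ has maximum degree at most $3$.

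Replacing each affected shadow on $C$ by the path through $q$ or $q'$ gives a cycle of class $[C]$ in $F$. A shortest subpath of $C$ from $\ell(q)$ to $r(q')$ contains no deleted vertex, and it forms a transversal cycle with $P$. Hence $F$ is a frame.

(3) Let $qq'$ be an edge with $q\in L$ and $q'\in R$. By (2), there is $x\in\ell(q)\cap r(q')$. The triangle $xqq'$ is transversal. So $C$ is a triangle too, and the two triangles contradict Lemma~\ref{link}.
\end{proof}

\begin{lem}\label{separator}
If a set $S\subseteq V(G)\setminus C$ meets every path from $C_\ell$ to $C_r$ in $\Sigma$, then $G[S]$ contains a cycle of class $[C]$.
\end{lem}

\begin{proof}
Let $U$ be the vertex set of the component of $\Sigma-S$ that contains $C_\ell$. Add up the boundaries of all triangular faces of $\Sigma$ that have a vertex in $U$. An edge with an end in $U$ cancels unless it lies on $C_\ell$, and every other edge of these faces has both ends in $S$. So some subgraph of $G[S]$ with even degrees is homologous to $C$. One of its cycles has class $[C]$.
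\end{proof}

\begin{proof}[Proof of Theorem~\ref{frame}]
By Lemma~\ref{ear}(1) and (3), $M$ meets every path from $C_\ell$ to $C_r$. By Lemma~\ref{separator}, some component $M_0$ of $G[M]$ contains a cycle $\Theta$ of class $[C]$. This cycle separates $C_\ell$ from $C_r$ in $\Sigma$. Let $L_0\subseteq L$ and $R_0\subseteq R$ consist of the vertices that have a neighbor in $M_0$.

Every path from $C_\ell$ to $C_r$ meets $M_0$. The vertex just before its first vertex in $M_0$ belongs to $L\cup R$ and lies on the same side of $\Theta$ as $C_\ell$, so it belongs to $L_0$. By Lemma~\ref{separator}, $G[L_0]$ contains a cycle $\Gamma$ of class $[C]$. By symmetry $G[R_0]$ also contains such a cycle, and therefore $|R_0|\ge|C|$.

Next we show that the right shadows of the vertices of $R_0$ are pairwise edge-disjoint. For $p\in R_0$ with $|r(p)|\ge2$, let $D_p$ be the open disc in $\Sigma$ bounded by the cycle formed by $p$ and its shadow. The graph $M_0$ is connected, avoids this cycle and contains $\Theta$, so it avoids $D_p$. Hence $D_p$ contains no vertex of $R_0$. If $p'$ is another such vertex, then the boundary of $D_{p'}$ avoids $D_p$, so $D_p$ is contained in $D_{p'}$ or is disjoint from it. The former is impossible, as $p$ is not in the closure of $D_{p'}$. So the discs are disjoint, and the shadows share no edge.

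Since $|R_0|\ge|C|$, some $q'\in R_0$ has a shadow with at most one edge. Thus $X=r(q')$ consists of one vertex or of two consecutive vertices of $C$. By Lemma~\ref{ear}(2), each $w\in\Gamma$ has a neighbor $\pi(w)\in X$. For every edge $ww'$ of $\Gamma$, the vertices $w,w',\pi(w'),\pi(w)$ form a triangle or a $4$-cycle. The sum of these cycles is $\Gamma$, so one of them is noncontractible. Its vertex set contains an induced noncontractible cycle $K$. This cycle has one or two vertices in $X$ and one or two vertices on $\Gamma$. It uses no right edge, so $[K]=[C]$.

Let $P=q'\cdots u$ be a shortest path that starts at $q'$, has its other vertices in $M_0$, and ends at a neighbor of $K\cap\Gamma$. By Lemma~\ref{ear}(3), $u\ne q'$. Every edge between $P$ and $K$ joins $q'$ to $K\cap X$ or $u$ to $K\cap\Gamma$. Hence $G[K\cup P]$ has maximum degree at most $3$. It also contains a transversal cycle: follow $P$, step to $K\cap\Gamma$, follow $K$ until it first reaches $X$, and return to $q'$. So it is a frame, a contradiction.
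\end{proof}

\section{Special configurations}\label{reduce}

We turn to Theorem~\ref{pair}, and the notation of Section~\ref{frames} is no longer in force. Let $G$ be a planar graph with as few vertices as possible in which some pair $\{z_1,z_2\}$ is not superextendable. Adding edges preserves this property, so we take $G$ to be maximal planar. The vertices $z_1$ and $z_2$ are not adjacent, since otherwise we could contract $z_1z_2$ and apply the Four Color Theorem. Thus $G$ is a triangulation of the sphere with at least five vertices. Put $L=N(z_1)$ and $R=N(z_2)$.

\begin{lem}\label{septri}
Every separating triangle has $z_1$ in one of its open sides and $z_2$ in the other. Consequently, $L$ and $R$ induce cycles.
\end{lem}

\begin{proof}
Otherwise some open side of a separating triangle contains neither $z_1$ nor $z_2$. Delete the vertices in that side, take a superextension of the smaller graph, and color the deleted vertices by Lemma~\ref{triangle}. No new monochromatic edge appears, so (S1) and (S2) hold in $G$, a contradiction. A chord of the link of $z_i$ would give a separating triangle through $z_i$.
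\end{proof}

For a vertex $v\in L$, list its neighbors in cyclic order as $z_1,x_0,x_1,\ldots,x_j,x_{j+1}$. Here $j\ge1$, as otherwise the triangle $z_1x_0x_1$ would separate $v$ from $z_2$. We have $x_0,x_{j+1}\in L$. Since $L$ induces a cycle, none of $x_1,\ldots,x_j$ is in $L$.

The next lemma is our main reduction. We give color $4$ to a path around $v$, which leaves $v$ with a spare color. The path can then be identified with $z_1$ across $v$.

\begin{lem}\label{arc}
Let $v\in L$. Every path from $x_1$ to $x_j$ in $G[\{x_1,\ldots,x_j\}]$ meets $N[z_2]$.
\end{lem}

\begin{proof}
Suppose not, and let $A$ be a shortest such path avoiding $N[z_2]$. Then $A$ is induced, and neither $z_1$ nor $z_2$ has a neighbor on it. The set $Y=\{z_1,v\}\cup A$ induces a connected graph.

\smallskip
\noindent{\bf Case 1.} $A=x_1x_2\cdots x_j$.
\smallskip

Contract $Y$ to a vertex $z$. By minimality, the resulting planar graph has a superextension for $\{z,z_2\}$. In $G$, give color $4$ to $z_1$ and to $A$, and give $v$ a color in $\{1,2,3\}$ that appears on neither $x_0$ nor $x_{j+1}$. Then (S1) holds, $v$ is on no monochromatic edge, and $A$ is a component of the graph induced by color $4$. So we have a superextension for $\{z_1,z_2\}$, a contradiction.

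\smallskip
\noindent{\bf Case 2.} $A$ has an edge $x_ix_k$ with $k\ge i+2$.
\smallskip

The triangle $T=vx_ix_k$ separates $z_1$ from $x_{i+1},\ldots,x_{k-1}$. Let $D$ be its open side containing the latter vertices. By Lemma~\ref{septri}, $z_2\in D$. The path $A$ avoids $D$, because its ends are outside $D$, it avoids $v$, and it uses the edge $x_ix_k$.

Suppose that $A$ has a second edge of this kind, with triangle $T'$ and side $D'$. As $A$ avoids both $D$ and $D'$, the index intervals of the two edges have disjoint interiors, and $T'$ avoids $D$. Since $x_{i+1}\in D\setminus D'$, the regions $D$ and $D'$ are disjoint. But both contain $z_2$. Therefore $A=x_1\cdots x_ix_k\cdots x_j$, and the neighbors of $v$ outside $D$ are $z_1$, $x_0$, $x_{j+1}$ and the vertices of $A$.

In the subgraph induced by $T$ and the vertices in $D$, contract $x_ix_k$ to a vertex $z$. By minimality, there is a superextension for $\{z,z_2\}$. It gives $v$ a color $c\in\{1,2,3\}$. Separately, delete the vertices in $D$ from $G$, contract $Y$ to one vertex, and take a proper $4$-coloring in which this vertex has color $4$. Permute $1,2,3$ in this second coloring so that neither $x_0$ nor $x_{j+1}$ has color $c$.

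Now use the first coloring on $v$ and in $D$, color $4$ on $\{z_1\}\cup A$, and the second coloring elsewhere. Apart from the edges of $A$, all monochromatic edges come from the first coloring, and $A$ is a component of the graph induced by color $4$. Again we have a superextension for $\{z_1,z_2\}$, a contradiction.
\end{proof}

\begin{lem}\label{thin}
The cycles $L$ and $R$ are disjoint, and each vertex of either one has a neighbor on the other.
\end{lem}

\begin{proof}
Suppose that $v\in L\cap R$. Then $z_2=x_t$ for some $t$ with $1\le t\le j$. Put
$$A_1=\{x_i:1\le i\le t-2\},\qquad A_2=\{x_i:t+2\le i\le j\};$$
either set may be empty. As $R$ induces a cycle, the only neighbors of $v$ in $R$ are $x_{t-1}$ and $x_{t+1}$. So $A_1\cup A_2$ avoids $N[z_1]\cup N[z_2]$. By Lemma~\ref{arc}, no edge joins $A_1$ to $A_2$. An edge between nonconsecutive vertices of $A_1$, or of $A_2$, would form with $v$ a separating triangle that has $z_1$ and $z_2$ on the same side. Hence $G[A_1\cup A_2]$ has maximum degree at most $2$.

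Contract $\{z_1,z_2,v\}\cup A_1\cup A_2$ to one vertex, and take a proper $4$-coloring in which this vertex has color $4$. In $G$, give color $4$ to all contracted vertices except $v$. The other neighbors of $v$ are among $x_0,x_{t-1},x_{t+1},x_{j+1}$, so one of the colors $1,2,3$ appears at most once on $N(v)$. After renaming we may assume that this color is $3$. Giving it to $v$ completes a superextension, a contradiction.

So $L\cap R=\emptyset$. For $v\in L$, the path $x_1\cdots x_j$ now avoids $z_2$, and by Lemma~\ref{arc} it meets $R$. The statement for the vertices of $R$ follows by symmetry.
\end{proof}

\section{Coloring Procedure}\label{coloring}

We complete the proof of Theorem~\ref{pair} by coloring $L\cup R$ with $1,2,3$ and filling in the rest of $G$.

Call an edge between $L$ and $R$ a {\em rung}. The rungs divide the annulus between the two cycles into a cyclic sequence of {\em cells}; we fix a direction around the annulus. By Lemma~\ref{thin}, a cell has at most one edge of $L$ and at most one edge of $R$ on its boundary. Since $G$ is simple, each cell is of one of three kinds.
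\begin{itemize}
\item An {\em $L$-triangle} is bounded by two rungs and an edge of $L$.
\item An {\em $R$-triangle} is bounded by two rungs and an edge of $R$.
\item A {\em quadrangle} is bounded by two rungs, an edge of $L$ and an edge of $R$.
\end{itemize}
No diagonal is drawn inside a quadrangle, for it would be a rung. By Lemma~\ref{septri}, every vertex outside $N[z_1]\cup N[z_2]$ lies inside a quadrangle, and $G[L\cup R]$ consists of the two cycles and the rungs. A {\em hinge} is the union of an $L$-triangle and an $R$-triangle that are consecutive, in either order. A {\em block} is a cell or a hinge.

A {\em state} is an ordered pair $(a,b)$ of distinct colors from $\{1,2,3\}$. A rung in this state has color $a$ on $L$ and color $b$ on $R$. With $c$ denoting the third color, define two permutations of the six states by
$$\lambda:(a,b)\mapsto(c,b),\qquad \rho:(a,b)\mapsto(a,c).$$
We compose from left to right. The group generated by $\lambda$ and $\rho$ is isomorphic to $S_3$. Its other elements are the identity $\iota$ and
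$$\lambda\rho:(a,b)\mapsto(c,a),\qquad \rho\lambda:(a,b)\mapsto(b,c),\qquad \tau=\lambda\rho\lambda=\rho\lambda\rho:(a,b)\mapsto(b,a).$$
The elements $\lambda,\rho,\tau$ are {\em odd}, and $\iota,\lambda\rho,\rho\lambda$ are {\em even}.

Let $g$ be an element of this group, and let $K$ be a block. Put the first rung of $K$ in some state, and the last rung in the image of that state under $g$. We say that $g$ is {\em free} for $K$ if these colors are consistent and extend to a proper $4$-coloring of the graph drawn in $K$, boundary included. We say that $g$ is {\em cheap} for $K$ if they are consistent and extend to a $4$-coloring with at most one monochromatic edge. Neither notion depends on the initial state, since we may permute $1,2,3$.

\begin{lem}\label{labels}
The following hold.
\begin{enumerate}
\item The element $\lambda$ is free for an $L$-triangle, $\rho$ is free for an $R$-triangle, and $\iota$ is cheap for both.
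\item For a quadrangle, $\lambda$ and $\rho$ are cheap, and at least two of $\lambda\rho,\rho\lambda,\tau$ are free.
\item For a hinge, every element other than $\iota$ is cheap.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate, and (2) restates Lemma~\ref{square}. For (3), by symmetry let the rungs of the hinge be $pq$, $p'q$, $p'q'$ in this order, with $p,p'\in L$. The element $\lambda\rho$ gives no monochromatic edge. The only monochromatic edge is $qq'$ for $\lambda$, is $pp'$ for $\rho$, and is $p'q$ for $\rho\lambda$ and for $\tau$.
\end{proof}

\begin{lem}\label{product}
It is impossible to divide the annulus into blocks and label them with group elements so that the product of the labels in cyclic order is $\iota$, one label is cheap, and all other labels are free.
\end{lem}

\begin{proof}
Given such labels, choose a state for a rung between two blocks and carry it around the annulus by applying the labels in turn. As the product is $\iota$, we return to the initial state. The rungs at any one vertex are consecutive and the labels are consistent, so each vertex of $L\cup R$ receives a well-defined color from $\{1,2,3\}$. Extend the coloring into the blocks, and give color $4$ to $z_1$ and $z_2$.

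If an edge is monochromatic, it is the only one, and it lies in the block with the cheap label. We may choose the extension so that this edge has both ends in $L\cup R$ whenever the label is one of those listed in Lemma~\ref{labels}; from now on, and in the statement of this lemma, only these labels and the free ones are counted as cheap. Permute $1,2,3$ so that the ends of this edge have color $3$. This is a superextension for $\{z_1,z_2\}$, a contradiction.
\end{proof}

\begin{lem}\label{noquad}
There is no quadrangle.
\end{lem}

\begin{proof}
Suppose otherwise. Choose a quadrangle $Q$, if possible one for which $\tau$ is free. If there is another quadrangle, let $K$ be one. If not, the remaining cells include triangles of both kinds, as $|L|,|R|\ge3$, and we let $K$ be a hinge.

Give each cell outside $K$ a free label. There is a unique label $g$ for $K$ that makes the product equal to $\iota$. By Lemma~\ref{labels}(2), there are two choices for the label of $Q$, and they lead to different values of $g$. If $\tau$ is free for $Q$, then $Q$ has free labels of both parities, and we choose one that makes $g$ odd. Otherwise we choose one that makes $g\ne\iota$.

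By Lemma~\ref{product}, $g$ is not cheap for $K$. So by Lemma~\ref{labels}, $K$ is a quadrangle and $g$ is one of $\lambda\rho,\rho\lambda,\tau$ that is not free for $K$. If $g$ is even, then $\tau$ is free for $K$ by Lemma~\ref{labels}(2). Then $\tau$ is free for $Q$ by the choice of $Q$, so $g$ is odd, a contradiction. Hence $g=\tau$, and both $\lambda\rho$ and $\rho\lambda$ are free for $K$.

Let $K'$ be the cell following $K$, and let $h$ be its label. There is $\sigma\in\{\lambda,\rho\}$ such that $\sigma h$ is cheap for $K'$:
\begin{itemize}
\item if $K'$ is a triangle, take $\sigma=h$, so that $\sigma h=\iota$;
\item if $h=\lambda\rho$ or $h=\rho\lambda$, take $\sigma$ to be its first factor, so that $\sigma h\in\{\rho,\lambda\}$;
\item if $h=\tau$, then one of $\lambda\tau=\rho\lambda$ and $\rho\tau=\lambda\rho$ is free for $K'$.
\end{itemize}
Relabel $K'$ with $\sigma h$ and $K$ with $\tau\sigma$. The product is unchanged, and $\tau\sigma\in\{\lambda\rho,\rho\lambda\}$ is free for $K$. This contradicts Lemma~\ref{product}.
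\end{proof}

Thus all cells are triangles, and $V(G)=\{z_1,z_2\}\cup L\cup R$. A {\em run} is a maximal sequence of consecutive triangles of the same kind. Let $m$ be the number of runs. It is positive and even.

\begin{lem}\label{runs}
Every run has an odd number of triangles. Moreover, $m\equiv2\pmod 6$ and $m\ge8$.
\end{lem}

\begin{proof}
Label the $L$-triangles with $\lambda$ and the $R$-triangles with $\rho$. By Lemmas~\ref{labels}(3) and~\ref{product}, the labels outside any hinge have product $\iota$. So the product of all labels, read from the first triangle of a hinge, equals the product of the two labels of that hinge.

Consider a run of $t$ triangles, by symmetry $L$-triangles. Read from the triangle just before the run, the total product is $\rho\lambda$. Read from the last triangle of the run, it is $\lambda\rho$. These two products are conjugate by $\rho\lambda^{t-1}$. Even elements commute with $\rho\lambda$, and $\rho\lambda\ne\lambda\rho$. Hence $\rho\lambda^{t-1}$ is odd, that is, $t$ is odd.

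It follows that the total product, read from the last triangle of this run, is $(\lambda\rho)^{m/2}$. As $\lambda\rho$ has order $3$, we get $m/2\equiv1\pmod3$. If $m=2$, then one run contains all edges of $L$, and its first and last rungs are distinct edges with the same ends. This is impossible, so $m\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
Number the runs $0,\ldots,m-1$ in cyclic order, with indices modulo $m$. All rungs of run $i$ have a common end $v_i$, and the rung between runs $i$ and $i+1$ is $v_iv_{i+1}$. Thus run $i$ is a fan: $v_i$ is joined to all vertices of a path $P_i$ from $v_{i-1}$ to $v_{i+1}$, which has odd length by Lemma~\ref{runs}. The paths $P_i$ with $i$ even partition the edges of one of $L,R$, and those with $i$ odd partition the edges of the other. In particular, the $v_i$ are distinct, and every other vertex of $L\cup R$ is an inner vertex of exactly one $P_i$.

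Color $v_0,v_1,\ldots,v_{m-1}$ with the sequence
$$3,3,1,2,\quad 3,3,1,2,\quad \underbrace{3,1,2,\ \ldots,\ 3,1,2}_{(m-8)/3\text{ times}}.$$
If $v_{i-1},v_i,v_{i+1}$ have three different colors, color $P_i$ alternately with the colors of its ends; this is possible because its length is odd. Otherwise, $v_i$ and exactly one end of $P_i$ have color $3$. In this case color the rest of $P_i$ alternately with $1$ and $2$, starting from the color of its other end. Finally, give color $4$ to $z_1$ and $z_2$.

The only monochromatic edges are $v_0v_1$ and $v_4v_5$. They are disjoint and have color $3$. So this coloring is a superextension for $\{z_1,z_2\}$, contrary to the choice of $G$.
\end{proof}

\end{document}
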